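\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\title[Finite determination of higher Steenrod algebras]{Finite determination of the higher Steenrod algebras and the classification of tertiary structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{higher cohomology operation, Steenrod algebra, Adams differential, cotangent complex, Segal conjecture, Kristensen derivation.}
\subjclass[2020]{Primary: 55S20; Secondary: 55S10, 55T15, 55P43.}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{ques}[equation]{Question}

\newcommand{\F}{\mathbb{F}}
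\newcommand{\Z}{\mathbb{Z}}
\newcommand{\steen}{\mathcal{A}}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varpi}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\newcommand{\Fil}{\mathbf{Fil}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Def}{\textbf}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{abstract}
The mod $p$ cohomology operations of order at most $n+1$, together with their Cartan formula, refine the Steenrod algebra and determine the Adams differentials $d_2,\ldots,d_{n+1}$. We describe such refinements by axioms. For every prime and every order, we prove that the axioms have only finitely many solutions, and that each solution is determined in all degrees by its part in a finite range of degrees. The topological solution is the only normalized one that extends to a sufficiently high finite order. At the prime $2$, the secondary Steenrod algebra has exactly two tertiary extensions. They agree through degree $64$, and their difference comes from the class $D_3$ in the $61$-stem. We also show that the derivation of degree $-2$ constructed by Baues and Frankland is zero.
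\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $E_2$-term of the Adams spectral sequence is built from the Steenrod algebra $\steen$, while its differentials are cohomology operations of higher order. Baues proposed to treat the operations of each order as an algebraic structure in its own right \cite{Baues08}. He did so for secondary operations in \cite{Baues06}. A decisive step was a \emph{uniqueness theorem}, which characterizes the secondary Hopf algebra by its axioms and a few explicit invariants. With such a theorem, one can find the structure by solving equations in $\steen$, with no further input from topology. This led to the algebraic computation of $d_2$ \cite{BauesJ11}. Baues and Frankland studied the distributivity of higher operations in preparation for the tertiary case \cite{BF17}. To our knowledge, no uniqueness theorem has been available for any finite order beyond the second.

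In this paper, we treat all orders and all primes. We work with the dual Steenrod algebra and define an \emph{$n$-stage} (Definition~\ref{def:Stage}). This is a candidate for the Hopf algebra of operations of order at most $n+1$, with a coherently commutative Cartan formula. Thus $1$-stages are secondary and $2$-stages are tertiary. The only input to the definition is the Hopf algebra $\steen_*$. Topology supplies one $n$-stage $E_n$, which determines the Adams differentials $d_2,\ldots,d_{n+1}$ in every stem. A stage is \emph{normalized} if it satisfies one condition in degree $1$ and, for $p$ odd, one in degree $2p-2$.

Here are the two main results.

\begin{thm}\label{thm:IntroA}
For every prime $p$ and every $n\geq 0$, there are only finitely many $n$-stages up to equivalence. Moreover, there is an integer $N$ with the following properties.
\begin{enumerate}
\item Two $n$-stages which agree through degree $N$ are equivalent.
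\item An $n$-stage which extends to a normalized $N$-stage is equivalent to $E_n$.
\end{enumerate}
\end{thm}

So for each $r$, the axioms and a finite amount of low degree information force the differential $d_r$ in all stems and filtrations. There is also a version for solutions of the axioms that are only given in a finite range of degrees (Theorem~\ref{thm:Determination}).

\begin{thm}\label{thm:IntroB}
Let $p=2$. Up to equivalence, there are exactly two $1$-stages, the formal one and $E_1$. Exactly two $2$-stages extend $E_1$. They agree through degree $64$, and they do not agree through degree $128$.
\end{thm}

Thus uniqueness fails for tertiary operations, but in just one way. To recognize the tertiary Steenrod algebra among the solutions of the axioms, it suffices to look at degrees at most $128$.

We do not obtain a closed formula for $E_2$. For general $n$, the proof gives no explicit value of $N$. It also uses the Cartan formula in an essential way.

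\subsection*{Organization}

Section~\ref{sec:Stages} defines stages and their obstruction groups. In Section~\ref{sec:Cotangent}, we express these groups through the cohomology of $\steen$ with coefficients in modules of additive polynomials (Proposition~\ref{pr:Compute}). Each group then has potential contributions from internal degrees near every power of $p$. Section~\ref{sec:Additive} shows that the total is nevertheless finite (Proposition~\ref{pr:FiniteExt}). The reason is the algebraic Segal conjecture for elementary abelian groups.

Theorem~\ref{thm:IntroA} is proved in Section~\ref{sec:Determination} and Theorem~\ref{thm:IntroB} in Section~\ref{sec:Tertiary}.

Section~\ref{sec:Lambda} is independent of the others. It gives a negative answer to the question in \cite[\S 6.3]{BF17} whether the derivation $\la$ defined there is the square of the Kristensen derivation.

\subsection*{Related work}

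The closest earlier result is the uniqueness theorem of \cite{Baues06}. The first sentence of Theorem~\ref{thm:IntroB} is its analogue for our axioms. Nassau found a small model of the secondary algebra \cite{Nassau}. The algebras of higher order, and their relation to Adams differentials, appear in \cite{BF16} and \cite{Chua}. Our overlapping Postnikov sections are the stems of Baues and Blanc \cite{BauesB10}. The obstruction theory follows the pattern of Goerss and Hopkins \cite{GH}; see also \cite{PV}. Part (2) of Theorem~\ref{thm:IntroA} is in the spirit of Schwede's rigidity theorem \cite{Schwede}, but it assumes coherence only up to a finite order.

The main external input is the theorem of Adams, Gunawardena, and Miller \cite{AGM}. Proposition~\ref{pr:FiniteExt} is related to the finiteness results for unstable modules in \cite{CS}. W.~Lin recently proved that $\Ext_{\steen}^{s,2^j+u}(\F_2,\F_2)$ vanishes when $u\geq0$, $s\geq u+3$, and $j$ is large \cite{Lin26}. The groups with $s=u+3$ make up one layer of our obstruction groups. We do not use that result, which does not cover the other layers.

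\section{Notations and conventions}

Fix a prime $p$ and write $H=H\F_p$. We use Milnor's generators $\xi_i$ and, for $p$ odd, $\tau_i$ of $\steen_*$ \cite{Milnor}. Graded duals are denoted $M^\vee$. For an $\steen$-module $M$, put
\[
\Ext^{s,t}(M)=\Ext^s_{\steen}(\F_p,\Si^tM),\qquad \Ext^{s,t}=\Ext^{s,t}(\F_p).
\]
If $M$ is bounded below and of finite type, its submodules $M^{>d}$ give a convergent \Def{degree spectral sequence}
\[
M^d\ot\Ext^{s,t+d}\Longrightarrow\Ext^{s,t}(M).
\]

Let $\Fil$ be the $\infty$-category of filtered spectra $\cdots\to X_{w+1}\xrightarrow{\tau}X_w\to\cdots$, and let $\Gr$ be that of graded spectra. The index $w\in\Z$ is the \Def{weight}. Both categories carry the Day convolution. The functor $\gr\colon\Fil\to\Gr$ is symmetric monoidal, and its right adjoint $\zeta$ equips a graded spectrum with zero structure maps.

In either category, call $X$ connective if each $X_w$ is $w$-connective. This defines a $t$-structure compatible with the tensor product. We write $P_n$ for its truncations and $\vp_k$ for its homotopy objects, so that
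\[
(\vp_kX)_w=\pi_{w+k}X_w.
\]
The functor $\zeta$ identifies the two hearts. They consist of graded abelian groups, with the Koszul sign rule. Cosimplicial objects are given the levelwise structure.

All algebras in $\Fil$ and $\Gr$ are commutative, that is, $E_\infty$. We write $L_R$ for the cotangent complex and $\Der^s(R,M)=\pi_0\Map_R(L_R,\Si^sM)$. We use two facts about a map $R\to Q$ of connective algebras \cite[Theorems 7.4.1.26 and 7.4.3.12]{HA}.
\begin{enumerate}
\item[(F1)] Suppose that the fiber is $\Si^kM$, with $k\geq1$ and $M$ in the heart. Then the map is a square-zero extension. Such maps are classified, functorially, by derivations $L_Q\to\Si^{k+1}M$.
\item[(F2)] If the cofiber is $c$-connective with $c\geq2$, then so is $L_{Q/R}$, and the two have the same $\vp_c$.
\end{enumerate}

\section{Higher Steenrod algebras}\label{sec:Stages}

\subsection{Stages}

\begin{nota}
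Let $B=\pi_*(H^{\ot\bu+1})$. This cosimplicial graded ring is the cobar construction of $\steen_*$. It has $B^s=\steen_*^{\ot s}$ and $H^s(B_w)=\Ext^{s,w}$. Let $B^{>N}$ be the ideal of elements of weight greater than $N$, and let $B^{\leq N}$ be the quotient. For a graded module $M$, define $M(k)$ by $M(k)_w=M_{w+k}$.
\end{nota}

\begin{defn}\label{def:Stage}
An \Def{$n$-stage} is a connective, $n$-truncated cosimplicial algebra $R$ in $\Fil$, together with an isomorphism of cosimplicial graded rings $\vp_0R\cong B$, such that
\[
\tau\colon\pi_jR_{w+1}\to\pi_jR_w
\]
is an isomorphism for $w<j\leq w+n$. Equivalences of stages are required to induce the identity of $B$. Replacing $B$ by $B^{\leq N}$ gives the notion of an \Def{$n$-stage through degree $N$}.
\end{defn}

For an $n$-stage $R$, the map $\tau^k$ identifies $B(k)$ with $\vp_kR$ for $0\leq k\leq n$. We say that $R$ \Def{extends} the stages $P_kR$. Each spectrum $R_w$ is connective in the ordinary sense. Hence applying the ordinary truncation $\tau_{\leq N}$ in every weight gives an algebra $R^{\leq N}$, which is an $n$-stage through degree $N$. Two stages \Def{agree through degree $N$} if these truncations are equivalent.

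\begin{ex}
The \Def{topological $n$-stage} $E_n$ is the $n$-truncation of the Whitehead tower of $H^{\ot\bu+1}$:
\[
(E_n)_w=\tau_{[w,w+n]}\left(H^{\ot\bu+1}\right).
\]
Totalizing the Whitehead tower gives the Adams spectral sequence from the second page on. The differential $d_r$ on internal degree $w$ involves only the window $[w,w+r-1]$. So $E_n$ determines $d_2,\ldots,d_{n+1}$; compare \cite{BauesB10}.

The \Def{formal $n$-stage} is obtained in the same way from $B$, viewed as a cosimplicial commutative differential graded $\F_p$-algebra with zero differential.
\end{ex}

Let $R$ be an $n$-stage. Its weight zero part $R_0$ is a cosimplicial $E_\infty$-ring with homotopy $B^{\leq n}$, equal to $H$ in cosimplicial degree $0$. Since $\ot$ is the coproduct of $E_\infty$-rings, there is a canonical map
\[
\psi\colon H^{\ot\bu+1}\to R_0.
\]
It induces a ring map $\psi_*\colon\steen_*\to\steen_*$, defined and compatible with the coproduct in degrees at most $n$.

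\begin{defn}
The stage $R$ is \Def{normalized} if $\psi_*$ fixes $\xi_1$ and, for $p$ odd, also $\tau_0$. Here we assume $n\geq|\xi_1|$.
\end{defn}

The topological stage is normalized, whereas $\psi_*\xi_1=0$ for the formal stage. The condition in degree $1$ plays the role that the Kristensen derivation has in \cite{Baues06}.

\subsection{Obstruction groups}

\begin{nota}
Let $L$ be the cotangent complex of $B$ as a cosimplicial algebra in $\Gr$. For a cosimplicial graded $B$-module $M$, put
\[
D^s(M)=\Ext^s_B(L,M).
\]
\end{nota}

\begin{lem}\label{lem:Der}
Let $R$ be an $n$-stage and $M$ a $B$-module in the heart. The natural map $D^s(M)\to\Der^s(R,M)$ is bijective for $s\leq n+1$. For $s=n+2$ it is injective, and its cokernel embeds in $\Hom_B(B(n+1),M)$.
\end{lem}

\begin{proof}
Since $\Si^sM$ comes from $\Gr$ through $\zeta$, we have $\Der^s(R,M)=\Der^s(\gr R,M)$. By the definition of a stage, the only nonzero homotopy objects of $\gr R$ are $\vp_0=B$ and $\vp_{n+2}=B(n+1)$. By (F2), the complex $L_{B/\gr R}$ is $(n+3)$-connective, with $\vp_{n+3}=B(n+1)$. Now apply the transitivity sequence of $\gr R\to B$.
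\end{proof}

\begin{prop}\label{pr:Torsor}
Let $Q$ be an $(n-1)$-stage, with $n\geq1$. Let $X(Q)$ be the set of equivalence classes of $n$-stages $R$ equipped with an equivalence $P_{n-1}R\simeq Q$. Then $X(Q)$ is either empty or a torsor under $D^{n+1}(B(n))$.
\end{prop}

\begin{proof}
By (F1), extensions $R$ of $Q$ by $\Si^nB(n)$ are classified by $\Der^{n+1}(Q,B(n))$. For such an extension, $\tau^n\colon B(n)\to\vp_nR=B(n)$ is $B$-linear. So it is multiplication by a scalar $c(R)\in\F_p$, namely the image of the unit in weight $-n$. Then $X(Q)=c^{-1}(1)$.

The function $c$ is additive for the Baer sum. It vanishes on $D^{n+1}(B(n))$, because those extensions are pulled back from algebras in the image of $\zeta$, where $\tau=0$. By Lemma~\ref{lem:Der}, $D^{n+1}(B(n))$ is a subgroup of index at most $p$. If $c^{-1}(1)$ is nonempty, this subgroup is therefore the kernel of $c$.
\end{proof}

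\section{The cotangent complex}\label{sec:Cotangent}

In this section, $H$ is placed in weight zero and $G=\Spec\steen_*$ is the graded group scheme defined by the dual Steenrod algebra.

\subsection{Higher cotangent spaces}

\begin{nota}
For an augmented $H$-algebra $O$ in $\Gr$, let $T_i(O)=\vp_i(H\ot_OL_{O/H})$. This functor takes tensor products to direct sums and commutes with extension of scalars to any graded commutative $\F_p$-algebra $\Lambda$. Put $T_i=T_i(\steen_*)$. Conjugation in $G$ makes $T_i$ a comodule.

We write $\F_p[x]$ for the polynomial algebra on $x$, except that it means the exterior algebra when both $p$ and $|x|$ are odd. Polynomial degree gives a decomposition $T_i(\F_p[x])=\bigoplus_dT_{i,d}(x)$, where $T_{i,d}(x)$ has weight $d|x|$.
\end{nota}

\begin{lem}\label{lem:FiniteType}
The groups $T_i(\F_p[x])$ and $\vp_iL_H$ are finite. For $p=2$ and $i=0,1,2$, the group $\vp_iL_H$ is $0$, $\F_2$, $0$, respectively.
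\end{lem}

\begin{proof}
Consider a connective augmented $H$-algebra with $\vp_0=\F_p$ and all $\vp_i$ finite. It has a cell structure with finitely many cells in each dimension, since a free algebra on a class of positive dimension has finite homotopy objects. So all its $T_i$ are finite.

Apply this to $H\ot_{\F_p[x]}H$, whose $T_{i+1}$ is $T_i(\F_p[x])$. Apply it also to $H\ot H$ in weight zero, whose $T_i$ is $\vp_iL_H$ by base change. For $p=2$, the map from the free $H$-algebra on $\xi_1$ to $H\ot H$ is bijective on $\pi_1$ and surjective on $\pi_2$. This gives the last statement.
\end{proof}

\begin{nota}
Let $y$ be the polynomial generator of $H^*(B\Z/p)$. The modules of \Def{additive polynomials} are the $\steen$-submodules
\[
V_j=\operatorname{span}\{y^{p^i}\mid i\geq j\},\qquad j\geq0.
\]
Raising the matrix coefficients of the coaction to the $p$th power turns $V_j$ into $V_{j+1}$. We call this the Frobenius twist.
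\end{nota}

\begin{lem}\label{lem:Ti}
Each $\steen$-module $T_i^\vee$ lies in positive degrees and has a finite filtration whose quotients are shifts of modules $V_j$. For $p=2$,
\[
T_0^\vee\cong\Si^{-1}V_1,\qquad T_1=0,\qquad T_2^\vee\cong T_3^\vee\cong\Si^{-2}V_2.
\]
\end{lem}

\begin{proof}
\emph{Step 1: The case $i=0$.} Here $T_0^\vee$ is the adjoint representation. For $p=2$, the group $G$ consists of the substitutions $y\mapsto y+\sum\xi_iy^{2^i}$. A tangent vector is a vector field $\gamma(y)\partial_y$, where $\gamma$ is additive with no linear term. The substitutions have derivative $1$, so conjugation acts by substitution in $\gamma$. This is $\Si^{-1}V_1$.

For $p$ odd, $G$ consists of the substitutions $(x,y)\mapsto(x+\sum\tau_iy^{p^i},\,y+\sum\xi_iy^{p^i})$. Tangent vectors have the form $\alpha(y)\partial_x+\gamma(y)\partial_y$, and the Jacobian matrices are unitriangular. The terms $\alpha$ form a submodule $\Si^{-1}V_0$, with quotient $\Si^{-2}V_1$.

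\emph{Step 2: Reduction to linear substitutions.} We have $T_i=\bigoplus_dT_{i,d}$, where $T_{i,d}$ is the sum of the $T_{i,d}(x)$ over the Milnor generators $x$. The substitution $\sigma_\mu$ that multiplies every generator by $\mu$ acts on $T_{i,d}$ by $\mu^d$.

Let $f$ be an augmented endomorphism of the $\Lambda$-algebra $\Lambda\ot\steen_*$. Write $f(x)=\sum_{j\geq1}f^{(j)}(x)$ by polynomial degree, and put $f_\mu(x)=\sum\mu^{j-1}f^{(j)}(x)$. Then $\sigma_\mu f=f_\mu\sigma_\mu$ over $\Lambda[\mu]$. Apply $T_i$ and compare powers of $\mu$. We find that $T_i(f)$ preserves each $\bigoplus_{d'\geq d}T_{i,d'}$, and that it acts on the quotient $T_{i,d}$ as the linear part $f_0$ does.

\emph{Step 3: Linear substitutions.} The $(x,x')$ entry of $T_{i,d}(f_0)$ is the map induced by $x\mapsto ax'$, where $a$ is the corresponding entry of $f_0$. It vanishes if $a=0$.

Suppose that $p=2$ or that $|x|\equiv|x'|\bmod 2$. In the universal case $\Lambda=\F_p[a]$, the entry has the form $a^d\theta_{x,x'}$, with $\theta_{x,x'}$ defined over $\F_p$. This follows from the weights if $|a|\neq0$, and from the action of $\sigma_a$ if $|a|=0$. The maps $\theta_{x,x'}$ are compatible with composition, and $\theta_{x,x}$ is the identity. So they identify the spaces $T_{i,d}(x)$ for all generators of a given parity, and for all generators if $p=2$. By Lemma~\ref{lem:FiniteType}, only finitely many $d$ occur for each $i$. If $d$ occurs, the composite $x\mapsto ax'+bx''\mapsto(a+b)x$ gives $(a+b)^d=a^d+b^d$ in $\F_p[a,b]$. Hence $d=p^e$ for some $e$.

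It follows that $T_{i,d}^\vee$ has the same block triangular form as $T_0^\vee$. Each diagonal block is a finite sum of $e$-fold Frobenius twists of the corresponding block of $T_0^\vee$. This proves the first statement.

\emph{Step 4: Low degrees for $p=2$.} By Step 3, we may count dimensions with $|x|=0$. The $j$-fold bar construction on $\F_2[x]$ is, in polynomial degree $d$, the chains on $\mathrm{Sp}^d(S^j)/\mathrm{Sp}^{d-1}(S^j)$. Thus $T_{*,d}(x)$ is the homology of the $d$th layer of the symmetric power filtration of the sphere spectrum. This layer is $S^0$ for $d=1$ and $\Si\mathbb{R}P^\infty$ for $d=2$. For $d>2$ it has no mod $2$ homology below degree $6$ \cite{Nakaoka}.
\end{proof}

\subsection{From the group to its nerve}

Write $L'=L_{B/H}$. For a comodule $T$, let $C(T)$ be its cobar construction, viewed as a $B$-module. Let $I(T)$ be the free $B$-module on $T$ placed in cosimplicial degree zero, so that $I(T)^s=\bigoplus_{j=0}^sB^s\ot T$.

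\begin{lem}\label{lem:Nerve}
There is an exact sequence of $B$-modules
\[
0\to\vp_iL'\to I(T_i)\to C(T_i)\to0.
\]
\end{lem}

\begin{proof}
For a power $X$ of $G$, with ring of functions $O_X$, let $\Omega_X=\vp_iL_{O_X/H}$. These modules are functorial, commute with extension of scalars, and satisfy $\Omega_{X\times Y}=\mathrm{pr}_1^*\Omega_X\oplus\mathrm{pr}_2^*\Omega_Y$.

Suppose that $G$ acts on $X$. Pull back along the action $G\times X\to X$, restrict to $\{1\}\times X$, and project to the first summand. This gives a map $\Omega_X\to O_X\ot T_i$, natural in $X$. It is equivariant when $G$ acts on $T_i$ by conjugation. If $X\cong G\times Y$ with the translation action, then it is surjective, and its kernel is the pullback of $\Omega_Y$.

Take $X=G^{s+1}$ with the diagonal action. The quotients $Y=G^s$ form the nerve of $G$, whose ring of functions is $B$. Descend the resulting exact sequence to $Y$. The equivariant module $\Omega_G$ descends to $T_i$ on a point, so $\Omega_X=\bigoplus_j\mathrm{pr}_j^*\Omega_G$ descends to $I(T_i)^s$. The module $O_X\ot T_i$ descends to $C(T_i)^s$. Everything is natural in $[s]$.
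\end{proof}

\begin{prop}\label{pr:Compute}
Let $M=B^{>N}(k)$, with $k\geq0$ and $N\geq-1$. There is a long exact sequence
\[
\Ext^s_B(L',M)\to D^s(M)\to\Ext^s_B(B\ot_HL_H,M)\xrightarrow{\delta}\Ext^{s+1}_B(L',M).
\]
The third term is $\bigoplus_i(\vp_iL_H)^\vee\ot\Ext^{s-i,k}$ if $k>N$, and is zero otherwise. There is a first quadrant spectral sequence
\[
\Ext^a_B(\vp_iL',M)\cong\Ext^{a+1,k}\left((T_i^\vee)^{>N-k}\right)\Longrightarrow\Ext^{a+i}_B(L',M).
\]
All of this is natural in $N$. For $N=-1$, that is, for $M=B(k)$, it is linear over $\Ext^{*,*}$.
\end{prop}

\begin{proof}
The exact sequence comes from transitivity. Its third term is as stated because $L_H$ is a constant $H$-module of weight zero and $\Ext^s_B(B,M)=H^s(M_0)$. The spectral sequence comes from the Postnikov tower of $L'$.

In cosimplicial degree zero, $M$ is concentrated in weight $-k$, whereas $T_i$ has positive weights. So $\Ext^*_B(I(T_i),M)=0$, and Lemma~\ref{lem:Nerve} gives
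\[
\Ext^a_B(\vp_iL',M)\cong\Ext^{a+1}_B(C(T_i),M).
\]
A trivial comodule in weight $w$ contributes $H^*(M_w)$ to the right side. Hence the subcomodule of weights at most $N-k$ contributes nothing. For the quotient $\overline T$ by this subcomodule, we may replace $M$ by $B(k)$. Each level of $C(\overline T)$ is obtained from level zero by base change. So the mapping spectrum from $C(\overline T)$ to $B(k)$ is the totalization of $\Hom(\overline T,B(k))$. This is the standard complex for $\Ext^{*,k}(\overline T^\vee)$.
\end{proof}

\section{Cohomology with coefficients in additive polynomials}\label{sec:Additive}

We use the following case of the main calculation of Adams, Gunawardena, and Miller \cite[\S1]{AGM}. For an elementary abelian $p$-group $W$,
\begin{equation}\label{eq:AGM}
\Ext^{s,t}(H^*BW)\cong\bigoplus_{W'\subseteq W}\Ext_{\steen}^{s-r,t-r}\left(H^*B(W/W'),\F_p\right),\qquad r=\dim W/W'.
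\end{equation}
In particular, these groups are finite.

\begin{nota}
For $m\geq2$, let $W_\bu$ be the simplicial vector space $K(\F_p,m)$. Let $U_m=\widetilde H^*(BW_\bu)$. This is a cosimplicial $\steen$-module.
\end{nota}

\begin{lem}\label{lem:U}
The cohomotopy $\pi^kU_m$ vanishes for $k<m$, and $\pi^mU_m$ contains $V_0$ with finite quotient. For $k<2m$, the module $\pi^kU_m$ has a finite filtration whose quotients are finite or isomorphic to some $V_j$. For $p=2$, we have $\pi^2U_2\cong V_0$ and $\pi^3U_2\cong V_1$.
\end{lem}

\begin{proof}
Let $S=\Sym(W_\bu^\vee)$ be the polynomial part of $H^*(BW_\bu)$. It is an $\steen$-subalgebra, and is everything if $p=2$. As a cosimplicial commutative algebra, $S$ has its own Steenrod operations on cohomotopy. The one of degree zero is the Frobenius, and it commutes with the others.

Priddy showed that $\pi^*S$ is the free graded commutative algebra (polynomial if $p=2$) on the admissible operations, subject to the usual excess condition, applied to the Frobenius iterates of the fundamental class \cite{Priddy}. Hence $\pi^mS=V_0$. For $m<k<2m$, the module $\pi^kS$ is the sum of the images of $V_0$ under finitely many composites of operations. Each operation is additive, natural, and Frobenius-semilinear after extension of scalars. So a composite of length $j$ defines an $\steen$-linear map $V_j\to\pi^kS$. Every proper quotient of $V_j$ is finite, which gives the required filtration of $\pi^kS$. For $p=m=2$, the operation $\Sq^1$ gives $V_1\cong\pi^3S$.

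For $p$ odd, there is also the exterior factor. By d\'ecalage, $\pi^k\Lambda^d(W_\bu^\vee)=0$ for $d>k$, so this factor has finite cohomotopy in each degree. Products of the two factors start in degree $2m$, by the Eilenberg--Zilber theorem. Thus $\pi^kS$ has finite codimension in $\pi^kU_m$ for $0<k<2m$.
\end{proof}

For fixed $t$, the hypercohomology of $U_m$ is the abutment of two first quadrant spectral sequences, with second pages
\begin{equation}\label{eq:Hyper}
\pi^k\Ext^{s,t}(U_m)\qquad\text{and}\qquad\Ext^{s,t}(\pi^kU_m).
\end{equation}

\begin{prop}\label{pr:FiniteExt}
The group $\Ext^{s,t}(V_j)$ is finite for all $s$, $t$, and $j$.
\end{prop}

\begin{proof}
We use induction on $s$. Choose $m\geq s+2$. By \eqref{eq:AGM} and the first spectral sequence, the hypercohomology is finite in each degree. In the second spectral sequence, $\Ext^{s,t}(\pi^mU_m)$ supports no differentials. It can only be hit from the groups $\Ext^{s-r,t}(\pi^{m+r-1}U_m)$ with $2\leq r\leq s$. These are finite by Lemma~\ref{lem:U} and the induction hypothesis. So $\Ext^{s,t}(\pi^mU_m)$ is finite. Each $V_j$ has finite codimension in $\pi^mU_m$, and the claim follows.
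\end{proof}

The same complex produces the class responsible for the exotic tertiary structure.

\begin{lem}\label{lem:Nonzero}
For $p=2$, the group $\Ext^{4,1}(V_1)$ is nonzero.
\end{lem}

\begin{proof}
By \eqref{eq:AGM}, $\Ext^{s,1}(\widetilde H^*BW)$ vanishes for $s\neq1$ and has dimension $|W|-1$ for $s=1$. Let $e\in\Ext^{1,1}(\widetilde H^*B\Z/2)$ be the extension obtained by adjoining a class $y^{-1}$ with $\Sq^{j+1}y^{-1}=y^j$ for $j\geq1$. For a nonzero linear form $f$ on $W$, the operation $\Sq^{j+1}$ sends the bottom class of the extension $f^*e$ to $f^j$. By the Vandermonde determinant, the classes $f^*e$ are linearly independent. So they form a basis, natural in $W$.

The dual of $\Ext^{1,1}(U_2)$ is therefore the augmentation ideal of the simplicial ring of $\F_2$-valued functions on $W_\bu^\vee$. The Frobenius of this ring is the identity. On the other hand, the Frobenius of a simplicial commutative $\F_2$-algebra is zero on homotopy in positive degrees. Since $W_0=0$, the ideal is acyclic. Hence both spectral sequences \eqref{eq:Hyper} converge to zero for $m=2$ and $t=1$.

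The bottom two rows of the second one are $\Ext^{*,1}(V_0)$ and $\Ext^{*,1}(V_1)$. Its column $s=0$ vanishes, since $U_2$ has no elements of degree $-1$. It follows that $\Ext^{1,1}(V_0)=0$ and that
\[
d_2\colon\Ext^{2,1}(V_1)\to\Ext^{4,1}(V_0)
\]
is injective. Now use the sequence $0\to V_1\to V_0\to\Si\F_2\to0$. The class $h_1\in\Ext^{1,2}$ has nonzero boundary in $\Ext^{2,1}(V_1)$, so $\Ext^{4,1}(V_0)\neq0$. Finally, $\Ext^{4,1}(V_1)$ surjects onto this group because $\Ext^{4,2}=0$.
\end{proof}

\section{Finite determination}\label{sec:Determination}

\begin{prop}\label{pr:ProZero}
Fix $s$ and $k\geq0$. All the groups $D^s(B^{>N}(k))$ are finite. For every $N$, there is an $N'\geq N$ such that
\[
D^s(B^{>N'}(k))\to D^s(B^{>N}(k))
\]
is the zero map.
\end{prop}

\begin{proof}
Finiteness follows from Proposition~\ref{pr:Compute}, Lemmas~\ref{lem:FiniteType} and \ref{lem:Ti}, and Proposition~\ref{pr:FiniteExt}. The tower $B^{>N}(k)$ is eventually zero in each weight, so its homotopy limit is zero. The Milnor sequence gives $\lim_ND^s(B^{>N}(k))=0$. In a tower of finite groups, the images in a given term stabilize to the image of the limit.
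\end{proof}

\begin{thm}\label{thm:Determination}
For every $n$, there are finitely many $n$-stages up to equivalence. Moreover, there is an integer $N$ with the following properties.
\begin{enumerate}
\item Two $n$-stages which agree through degree $N$ are equivalent.
\item For every $M\geq N$, there is an $M'\geq M$ as follows. If an $n$-stage $R$ and an $n$-stage $R'$ through degree $M'$ agree through degree $N$, then they agree through degree $M$.
\end{enumerate}
\end{thm}

\begin{proof}
The first statement follows from Propositions~\ref{pr:Torsor} and \ref{pr:ProZero}, by induction on $n$. We prove (1) and (2) together, by allowing $M=M'=\infty$.

Use Proposition~\ref{pr:ProZero} to choose integers $0=N_n\leq\cdots\leq N_0$ such that the maps
\begin{equation}\label{eq:Choice}
D^{k+1}(B^{>N_{k-1}}(k))\to D^{k+1}(B^{>N_k}(k))
\end{equation}
vanish for $1\leq k\leq n$. Put $N=N_0$. Given $M\geq N$, choose $M=M_n\leq\cdots\leq M_0=M'$ such that the maps
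\[
D^{k+2}(B^{>M_{k-1}}(k))\to D^{k+2}(B^{>M_k}(k))
\]
vanish. Write $B^{(a,b]}=B^{>a}/B^{>b}$. We claim that
\begin{equation}\label{eq:Dies}
D^{k+1}(B^{(N_{k-1},M_{k-1}]}(k))\to D^{k+1}(B^{(N_k,M_k]}(k))
\end{equation}
is zero. Indeed, first push a class forward to the interval $(N_{k-1},M_k]$. Its boundary in $D^{k+2}(B^{>M_k}(k))$ then vanishes. So it lifts to the source of \eqref{eq:Choice}, and the claim follows.

Let $e\colon R\to R'^{\leq N}$ be the map given by the hypothesis. We construct maps
\[
f_k\colon R\to P_kR'^{\leq M_k},
\]
each with a homotopy to $e$ after projection to $P_kR'^{\leq N_k}$. The map $f_0$ is the projection to $B^{\leq M_0}$. For the inductive step, consider the pullbacks
\[
Y(a,b)=P_{k-1}R'^{\leq b}\times_{P_{k-1}R'^{\leq a}}P_kR'^{\leq a},\qquad a\leq b.
\]
The map $P_kR'^{\leq b}\to Y(a,b)$ has fiber $\Si^kB^{(a,b]}(k)$. By (F1), it is a square-zero extension, naturally in $a$ and $b$.

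The maps $f_{k-1}$ and $e$, with the homotopy between them, define a map $R\to Y(N_{k-1},M_{k-1})$. By Lemma~\ref{lem:Der}, the obstruction to lifting it lies in the source of \eqref{eq:Dies}. Therefore the composite $R\to Y(N_k,M_k)$ lifts. A lift provides $f_k$ and the required homotopy.

Finally, $f_n$ induces a map $R^{\leq M}\to R'^{\leq M}$ which is the identity on $\vp_0$. It commutes with $\tau$, so it is an isomorphism on every $\vp_k$.
\end{proof}

The next result completes the proof of Theorem~\ref{thm:IntroA}.

\begin{thm}\label{thm:Unique}
Let $N$ be as in Theorem~\ref{thm:Determination}, and enlarge it so that $N\geq\max(n,2p-2)$. If $R$ is a normalized $N$-stage, then $P_nR\simeq E_n$.
\end{thm}

\begin{proof}
First, $\psi_*$ is the identity of $\steen_*$ through degree $N$. To see this, let $x$ be a Milnor generator of degree at most $N$, other than $\xi_1$ and $\tau_0$. Suppose that $\psi_*$ fixes all generators of lower degree. Then $\psi_*x-x$ is primitive. The primitives of $\steen_*$ are spanned by the $\xi_1^{p^j}$ and, for $p$ odd, by $\tau_0$. None of them has the degree of $x$, so $\psi_*x=x$.

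Let $R^+$ be the algebra obtained from $R$ by putting $R_0$ in every negative weight. Its colimit is $R_0$, and it is connective. Hence it maps to the Whitehead tower $\tau_{\geq\star}R_0$. We obtain maps of cosimplicial algebras
\[
R\longleftarrow R^+\longrightarrow\tau_{\geq\star}R_0\xleftarrow{\ \psi\ }\tau_{\geq\star}H^{\ot\bu+1}.
\]
In weight $w$, each of them is an isomorphism on $\pi_j$ for $j\leq\min(N,w+n)$. They also respect the identifications of $\vp_0$ with $B$ through degree $N$. Thus $P_nR$ and $E_n$ agree through degree $N$, and Theorem~\ref{thm:Determination} applies.
\end{proof}

\section{The tertiary Steenrod algebra}\label{sec:Tertiary}

In this section, $p=2$.

\subsection{The obstruction groups}

\begin{lem}\label{lem:Table}
Let $j\geq1$.
\begin{enumerate}
\item $\Ext^{3,2^j}=0$.
\item $\Ext^{4,2^j+1}=0$ for $j\neq6$, and $\Ext^{4,65}$ is spanned by $D_3$.
\item $\Ext^{1,0}(V_j)=0$, and projection to the bottom class embeds $\Ext^{2,0}(V_j)$ in $\Ext^{2,2^j}=\F_2\{h_{j-1}^2\}$.
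\end{enumerate}
\end{lem}

\begin{proof}
We use the known generators of $\Ext^{s,*}$ for $s\leq4$ \cite{Adams60, Wang, Lin08}. They are the classes $h_i$, of internal degree $2^i$; the classes $c_i$, of internal degree $11\cdot2^i$; and seven families in filtration $4$, whose internal degrees are $2^i$ times
\[
18,\quad21,\quad22,\quad24,\quad37,\quad65,\quad73.
\]
The generator of internal degree $65$ is $D_3$. Also, $h_ih_{i+1}=0$ and $h_i^2\neq0$.

A product of three $h_i$ whose degree is a power of $2$ has the form $h_i^2h_{i+1}$, which is zero. This proves (1).

A product of four $h_i$ of degree $2^j+1$ is $h_0$ times such a product, so it vanishes. A product $h_ac_b$ of odd degree has degree $1+11\cdot2^b$ or $2^a+11$. Neither is of the form $2^j+1$. This proves (2).

For (3), consider the degree spectral sequence. The class $y^{2^i}$ contributes $h_i$ in filtration $1$ and $h_{i-1}^2$ in filtration $2$. Since $\Sq^{2^i}y^{2^i}=y^{2^{i+1}}$, the first differential sends $y^{2^i}\ot h_i$ to $y^{2^{i+1}}\ot h_i^2$. Only $y^{2^j}\ot h_{j-1}^2$ can survive.
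\end{proof}

\begin{prop}\label{pr:Low}
\begin{enumerate}
\item The groups $D^1(B(1))$ and $D^2(B(1))$ have order at most $2$.
\item The group $D^3(B(2))$ has order at most $4$. It contains a nonzero class $\omega$ in the image of $D^3(B^{>64}(2))$.
\item For $n=2$, one can take $N=128$ in Theorem~\ref{thm:Determination}.
\end{enumerate}
\end{prop}

\begin{proof}
We use Proposition~\ref{pr:Compute} with Lemmas~\ref{lem:FiniteType}, \ref{lem:Ti}, and \ref{lem:Table}. Let $u\colon L_H\to\Si H$ be the nonzero class. It classifies the extension $\Z/4\to\F_2$.

(1) The only contribution to $D^1(B(1))$ is $\Ext^{2,0}(V_1)$, which has order at most $2$. The contributions to $D^2(B(1))$ are $\F_2\{h_0u\}$, $\Ext^{3,0}(V_1)$, and $\Ext^{1,-1}(V_2)$. The last two vanish by the degree spectral sequence.

(2) The layers $i=0,2,3$ of $L'$ contribute
\[
\Ext^{4,1}(V_1),\qquad\Ext^{2,0}(V_2),\qquad\Ext^{1,0}(V_2)=0
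\]
to $\Ext^3_B(L',B(2))$. By Lemmas~\ref{lem:Nonzero} and \ref{lem:Table}, the first group has a unique nonzero element $\omega$, detected by $y^{64}\ot D_3$. So $\omega$ comes from the coefficient module $B^{>64}(2)$. The only differential that could hit it starts in $\Ext^{1,0}(V_2)=0$. We obtain exact sequences
\begin{gather*}
0\to\F_2\{\omega\}\to\Ext^3_B(L',B(2))\xrightarrow{\rho}\F_2\{h_1^2\},\\
\F_2\{h_1u\}\xrightarrow{\delta}\Ext^3_B(L',B(2))\to D^3(B(2))\to\F_2\{h_0^2u\}.
\end{gather*}
It suffices to prove that $\rho\delta(h_1u)\neq0$.

Let $v\in\Hom_B(\vp_2L',B)\cong\Ext^{1,-2}(V_2)$ be the edge image of $\delta(u)$. Suppose that $v=0$. The modules $\vp_iL_{\steen_*/H}$ are free over $\steen_*$, so $\delta(u)$ would vanish in cosimplicial degree $1$. Then $u$ would extend to a derivation $L_{\steen_*}\to\Si\steen_*$. This would classify a graded commutative square-zero extension of $\steen_*$ by $\steen_*$, in which $2$ is the generator of the ideal. For a lift $x$ of $\xi_1$, the element $2x^2$ would correspond to $\xi_1^2\neq0$. But $2x^2=0$, since $x$ has odd degree. Hence $v\neq0$.

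The only term in the degree spectral sequence for $\Ext^{1,-2}(V_2)$ is $y^4\ot h_1$. So $v$ projects to $h_1$ on the bottom class. By linearity over $\Ext^{*,*}$, we get $\rho\delta(h_1u)=h_1^2$.

(3) The computation in (1) shows that $D^2(B^{>128}(1))=0$. For $N=127$ and $N=128$, only the layer $i=2$ contributes to $D^3(B^{>N}(2))$. So these groups embed in $\Ext^{2,0}(V_7)$ and $\Ext^{2,0}(V_8)$, respectively. The map from the second to the first is zero, by Lemma~\ref{lem:Table}(3). We may therefore take $N_0=N_1=128$ in \eqref{eq:Choice}.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:IntroB}]
By Propositions~\ref{pr:Torsor} and \ref{pr:Low}(1), there are at most two $1$-stages. The formal stage and $E_1$ are distinguished by $\psi_*\xi_1$.

The $2$-stages extending $E_1$ correspond to the orbits in $X(E_1)$ of the group of homotopy classes of self-equivalences of $E_1$. These self-equivalences are the lifts of $E_1\to B$ to $E_1$. By (F1) and Lemma~\ref{lem:Der}, they are classified by $D^1(B(1))$. So there are at most two of them, and $X(E_1)$ has at most four elements.

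We define an invariant of $R\in X(E_1)$. Let $\Gamma=\pi_0\Tot(E_1)_1$, where the last subscript is the weight. There is an exact sequence
\[
0\to\F_2\{h_0^2\}\to\Gamma\to\F_2\{h_0\}.
\]
The fiber of $R_0\to H$ is $(E_1)_1$. So $2\in\pi_0\Tot R_0$ lifts uniquely to an element $g(R)\in\Gamma$. Its image in $\F_2\{h_0\}$ depends only on $P_1R$, and is therefore $h_0$.

Let $\epsilon\colon B\to B$ be the derivation $b\mapsto|b|\,b$. Let $\alpha$ be the self-equivalence obtained by adding $h_0\epsilon\in D^1(B(1))$ to the identity. On underlying objects, $\alpha-\mathrm{id}$ is the composite
\[
E_1\to B\xrightarrow{\epsilon}B\xrightarrow{h_0}\Si B(1)\to E_1.
\]
Since $\epsilon$ is the identity in weight $1$, we have $g(\alpha R)=g(R)+h_0^2$.

Let $E_2'\in X(E_1)$ be the translate of $E_2$ by $\omega$. It differs from $E_2$ in $X(E_1)$. The image of $\omega$ in $D^3(B^{\leq64}(2))$ is zero, so $E_2'$ and $E_2$ agree through degree $64$, compatibly with $E_1$. In particular, $g(E_2')=g(E_2)$. Hence $E_2$, $E_2'$, $\alpha E_2$, and $\alpha E_2'$ are four distinct elements of $X(E_1)$. They exhaust it and form two orbits. By Proposition~\ref{pr:Low}(3), the inequivalent stages $E_2$ and $E_2'$ cannot agree through degree $128$.
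\end{proof}

\begin{rem}
The exotic stage $E_2'$ is normalized. By Theorem~\ref{thm:Unique}, it does not extend to a $128$-stage.
\end{rem}

\begin{ques}
Does $E_2'$ define the same differential $d_3$ on the sphere as $E_2$?
\end{ques}

\section{The derivation of degree $-2$}\label{sec:Lambda}

We keep $p=2$ and use the notation of \cite{BF17}. Let $K=K_0$, and let $a\colon K\to K_m$ represent an element of $\steen^m$. A good distributor consists of cubes $\varphi_a^{x_0,\ldots,x_n}$ which compare $a(x_0+\cdots+x_n)$ with $ax_0+\cdots+ax_n$. They are natural in the source of the $x_i$, and are constant when at most one $x_i$ is nonzero. Every good $2$-distributor extends to a good $\infty$-distributor \cite[\S5]{BF17}.

The loop $\varphi_a^{1,1}$ represents the Kristensen derivation $\kappa(a)$. The square $\varphi_a^{1,1,1}-a$ has two constant edges and two equal edges. Folding the equal edges together defines $\la(a)\in\steen^{m-2}$ \cite[\S6.3]{BF17}.

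\begin{prop}
The derivation $\la$ is zero. In particular, $\la\neq\kappa^2$, since $\kappa^2(\Sq^2)=1$.
\end{prop}

\begin{proof}
The singular complex of $\Map(X,K_m)$ is a simplicial $\F_2$-vector space. Let $C_*(X)$ be its chain complex modulo degenerate simplices. It models the connective cover of the $H$-module of maps from $X$ to $K_m$. With the standard triangulation, an $n$-cube in $\Map(X,K_m)$ defines an element of $C_n(X)$. This element depends additively on the cube, and it vanishes if the cube is independent of one coordinate.

Let $c_n\in C_n(K^{n+1})$ be the chain of $\varphi_a^{p_0,\ldots,p_n}$, where the $p_i$ are the projections. The boundary conditions for a distributor become
\[
\partial c_n=\sum_{i=0}^{n+1}d_i^*c_{n-1},
\]
where the $d_i$ are the faces of the bar construction $[n]\mapsto K^n$. Thus $c=(c_n)$ defines a cohomology class of the fat realization $Y$ of the bar construction. The inclusion $\Si K\to Y$ of the $1$-skeleton is an equivalence, and $c_0=a$. Hence $[c]=a\iota$, where $\iota$ is the fundamental class of $Y$.

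Multiplication of $\mathrm{id}_K$ by scalars defines a map $j\colon(B\Z/2)_+\wedge K\to Y$. For $a=\mathrm{id}_K$ we may take $c_n=0$ for $n>0$, which shows that $j^*\iota=y\ot1$. For general $a$, it follows that
\[
j^*[c]=a(y\ot1)\in H^*(B\Z/2)\ot\steen.
\]
The module $\steen y$ is spanned by the classes $y^{2^i}$. By the Cartan formula, the coefficient of $y^3$ in $j^*[c]$ is zero.

This coefficient is also the value of $j^*c$ on the cycle
\[
[1|1|1]+[0|0|1]+[1|0|0],
\]
which generates $H_3(B\Z/2)$. The last two terms give constant cubes, so the value is the class of the chain of $\varphi_a^{1,1,1}$. Subtracting the constant $a$ does not change this chain. The fold contributes the image of a $2$-cycle in an interval, which is a boundary. So the value is $\la(a)$.
\end{proof}

\end{document}
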